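\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{Work theorems for quantum Hamiltonian systems probed for a finite time:
a generating identity and the optimal accuracy of free energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the generating identity of Gelin and Kosov to quantum measurements
of finite duration. A single pointer is shown to give an exactly unbiased,
finite-variance estimate of the work characteristic function at complex
arguments, for equilibrium and steady-state ensembles alike. We then consider
a system coupled to an unknown bath with arbitrary strength. We prove that the
smallest worst-case error with which $N$ runs of duration $\tau$ on the system
can determine a free energy difference is $N^{-\gamma/2+o(1)}$. The exponent
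$\gamma<1$ is an explicit function of $\tau/\beta\hbar$ alone. The lower bound
covers all adaptive experiments whose runs are read out one at a time and start
from a fixed finite set of equilibrium states. The pointer attains this bound,
whereas the established single-qubit interferometry has a strictly smaller
exponent, however its data are processed.
\end{abstract}
\maketitle

\section{Introduction}

Work theorems convert the statistics of a driven process into a ratio of
partition functions.\cite{jar97,cro99,jar04} Gelin and Kosov\cite{gel08}
traced a large family of them, for equilibrium and steady-state ensembles, to
the single identity $\langle A^{-1}B\rangle_A=\Tr B$, in which $A$ is a
normalized distribution. They proposed it as a way of obtaining partition
functions from measurements. For a quantum system, however, their protocol
calls for two ideal projective measurements on the system and the bath together.

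Much has since been learned about this difficulty; Ref.~\cite{kal26} is a
recent review. The two-measurement theorems hold at any system--bath
coupling.\cite{cam09} The characteristic function of work can be read from an
auxiliary qubit,\cite{dor13,maz13} which needs to interact with the system
only.\cite{cam13,bas24} The qubit can be replaced by a many-level or
continuous pointer.\cite{ron14,dec15} Gaussian measurements obey exact modified
theorems,\cite{wat14} and the corrections caused by other realistic meters have
been calculated.\cite{ahm21,han24} Externally measured work gives bounds on
free energy differences.\cite{bey20} The exact schemes that act on the system
alone use arbitrarily long times, since they need the characteristic function
on the whole real axis or a pointer of unbounded support. Campisi \textit{et
al.}\cite{cam13} noted that a finite time window limits the accuracy. To our
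knowledge, neither the size of this limitation nor the best way of using a
finite window has been determined.

The present paper determines both, at the level of the exponent of convergence.
Let $\tau$ be the duration of one run and $\beta$ the inverse temperature. Put
$\theta=\tau/\beta\hbar$, $r=r(\theta)=\tanh(\pi\theta/2)$, and
\begin{equation}
\gamma(\theta)=\frac{8}{\pi}\sum_{n=0}^{\infty}\frac{(-1)^n}{2n+1}\,
\frac{r^{2n+1}}{1+r^{4n+2}},\qquad
\gamma_Q(\theta)=\frac{4}{\pi}\arctan r .\label{gamma}
\end{equation}
We derive a finite-time generating identity that applies to any pair of
ensembles and gives their partition function ratio with error
$N^{-\gamma/2+o(1)}$ after $N$ runs. We prove that no experiment on the system
alone, in the sense of Sec.~\ref{sec:eq}, has a better exponent. We also prove
that the exponent of qubit interferometry is $\gamma_Q<\gamma$.

Several of our tools are classical: Carleman's continuation
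formula,\cite{aiz93} random truncation of a series,\cite{rhe15} Bennett's ratio
of forward and backward averages,\cite{ben76} and the two-point method of
statistics.\cite{don91} That harmonic measure governs analytic continuation
from noisy values is also well known.\cite{gar05,tre20} This mechanism accounts
for $\gamma_Q$. The larger exponent $\gamma$ arises because the noise of a
quantum measurement can itself be designed. Advantages of a clock register over
a qubit have been found for real-time correlation functions,\cite{she26} and
the scale $\beta\hbar$ is known to bound thermalization times,\cite{jim26} but
those are different tasks.

\section{Classical systems}

The classical case sets the standard of comparison. Let
\begin{equation}
H_j=H_S^{(j)}+H_B+H_{SB},\qquad \rho_j=Z_j^{-1}e^{-\beta H_j},\qquad
\beta\Delta F=-\ln(Z_1/Z_0),\label{H}
\end{equation}
and let $V=H_S^{(1)}-H_S^{(0)}$ be bounded. For a sudden switch, the identity
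of Ref.~\cite{gel08} reduces to Zwanzig's formula\cite{zwa54}
\begin{equation}
\langle e^{-\beta V}\rangle_{\rho_0}=Z_1/Z_0 .\label{zw}
\end{equation}
The averaged quantity is a bounded function of the system variables at one
instant. Thus $N$ runs of zero duration give $\Delta F$ with error
$O(N^{-1/2})$, whatever the bath. Equation (\ref{zw}) rests on the factorization
$e^{-\beta H_1}=e^{-\beta V}e^{-\beta H_0}$, which fails for noncommuting
operators.

\section{Quantum systems}

Following Ref.~\cite{gel08}, write two ensembles as $A=e^{-\Lambda}$ and
$B=e^{-\Upsilon}$, with Hermitian $\Lambda$, $\Upsilon$ and finite traces
$Z_A$, $Z_B$. Let $U$ be the unitary driving and $\mathcal R=Z_B/Z_A$. In terms
of the eigenvalues $\lambda$ and $\upsilon$, the generalized work
$w=\upsilon-\lambda$ has the characteristic function
\begin{equation}
G_A(u)=\langle e^{iuw}\rangle_A=Z_A^{-1}\sum_{\lambda,\upsilon}e^{-\lambda}
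|\langle\upsilon|U|\lambda\rangle|^2e^{iu(\upsilon-\lambda)} .
\end{equation}
The backward function $G_B$ is obtained by exchanging $A$ with $B$ and $U$ with
$U^{-1}$. Both are analytic in the strip $\Sigma=\{0<\im u<1\}$, and inspection
of the sums gives\cite{tal07}
\begin{equation}
G_A(i-u)=\mathcal R\,G_B(u),\qquad |G_A(u)|\le\max(1,\mathcal R).\label{sym}
\end{equation}
The identity of Ref.~\cite{gel08} is the case $G_A(i)=\mathcal R$.

We replace the two projective measurements by a pointer of the kind used in
Refs.~\cite{ron14,dec15}, with a coordinate $x$ confined to $[0,\theta]$ and a
constant initial wave function. Conditionally on $x$, we apply
\begin{equation}
e^{-i(\theta-x)\Upsilon}\,U\,e^{-ix\Lambda}.\label{run}
\end{equation}
The pointer is left in the mixture of the states
$e_w(x)=\theta^{-1/2}e^{iwx}$, weighted by the distribution of $w$. A backward
run is defined in the same way. Let
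\begin{equation}
z(u)=\tanh(\pi u/2),
\end{equation}
which maps $\Sigma$ onto the upper half plane. Our generating identity reads as
follows.

\textit{Let $0<\vartheta<\theta$. For each $u\in\Sigma$ with
$|z(u)|\le r(\vartheta)$ there is a measurement of the pointer, independent of
$A$, $B$ and $U$, whose outcome $X_u$ satisfies}
\begin{equation}
\langle X_u\rangle_A=G_A(u),\qquad
\langle|X_u|^2\rangle_A\le C(1+\mathcal R)(\im u)^{-10}.\label{gen}
\end{equation}
\textit{Likewise, let $\Gamma$ be the arc $|z(u)|=r(\vartheta)$, running from
$-\vartheta$ to $\vartheta$. For each measurable $k$ with
$|k(u)|\le(\im u)^5$ on $\Gamma$ there is such a measurement with}
\begin{equation}
\langle X\rangle_A=\int_\Gamma k(u)G_A(u)\,du,\qquad
\langle|X|^2\rangle_A\le C(1+\mathcal R).\label{gen2}
\end{equation}
\textit{The constant $C$ depends on $\vartheta$ and $\theta$ only.}

The measurement is constructed in Appendix \ref{app:gen}. A qubit
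interferometer samples $G_A$ on the real interval $[-\theta,\theta]$. In the
same time, the pointer samples it without bias in the two-dimensional region
$|z(u)|<r(\theta)$.

\subsection{Ratios of partition functions}\label{sec:ratio}

Let $\Gamma'$ be the arc $|z|=1/r(\vartheta)$, running from $-\vartheta+i$ to
$\vartheta+i$, and let $\mathcal D$ be the part of $\Sigma$ between $\Gamma$ and
$\Gamma'$. The rest of its boundary consists of the four horizontal rays
$|\re u|>\vartheta$, $\im u\in\{0,1\}$. The variable $\zeta=\ln(-iz)$ maps
$\mathcal D$ onto the rectangle $|\re\zeta|<a$, $|\im\zeta|<\pi/2$, where
$a=-\ln r(\vartheta)$. Define
\begin{equation}
\Omega(u)=\frac4\pi\sum_{n=0}^\infty\frac{(-1)^n}{2n+1}\,
\frac{\cosh(2n+1)\zeta}{\cosh(2n+1)a}.\label{Omega}
\end{equation}
Its real part is the harmonic measure of the two arcs, that is, the bounded
harmonic function equal to $1$ on $\Gamma\cup\Gamma'$ and to $0$ on the rays.
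We have
\begin{equation}
\Omega(i-u)=\Omega(u),\qquad\Omega(-\bar u)=\overline{\Omega(u)},\qquad
\Omega(i/2)=\gamma(\vartheta)\in(0,1).\label{Osym}
\end{equation}
On the midline $u=x+i/2$, which corresponds to imaginary $\zeta$, the function
$\Omega$ is real and strictly decreasing in $|x|$. To see this, write
$v(\xi,y)=\re\Omega$ at $\zeta=\xi+iy$ and take $0<y_0<\pi/2$. On the part
$y>y_0$ of the rectangle, the harmonic function $v(\xi,2y_0-y)-v(\xi,y)$
vanishes on three sides and is positive on the fourth. It is therefore positive
inside.

For a large parameter $L$, choose
\begin{equation}
k(u)=e^{L(\Omega(u)-1)}
\left[(u^2-\vartheta^2)((u-i)^2-\vartheta^2)\right]^5e^{-(u-i/2)^2}.\label{k}
\end{equation}
Since $\Gamma$ meets the real axis at right angles, $|k|\le C(\im u)^5$ on
$\Gamma$, uniformly in $L$. Hence Eq.~(\ref{gen2}) applies. Assume that the
mean of $w$ is at most $b$ in both directions. By Jensen's inequality,
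$e^{-b}\le\mathcal R\le e^b$ and $G_A(i/2)\ge e^{-b/2}$.

We now move the contour in Eq.~(\ref{gen2}) to the midline. The two real rays
contribute $O(e^{-L})$. On the midline $k$ is positive and even in $x$, so
Eq.~(\ref{sym}) gives
\begin{equation}
\langle X\rangle_A=\mathcal S+O(e^{-L}),\qquad
\langle X\rangle_B=\mathcal S/\mathcal R+O(e^{-L}),\label{ratio}
\end{equation}
where $\mathcal S=\int k(x+i/2)\,\re G_A(x+i/2)\,dx$.

It remains to bound $\mathcal S$ from below. Cauchy's estimate gives
$|G_A'|\le2e^b$ on the midline. Thus $\re G_A(x+i/2)\ge e^{-b/2}/2$ for
$|x|\le x_0$, with $x_0$ depending on $b$ only. On this interval
$\Omega\ge\gamma(\vartheta)-Cx^2$, while outside it
$\Omega\le\Omega(x_0+i/2)<\gamma(\vartheta)$. Consequently, for large $L$,
\begin{equation}
\mathcal S\ge cL^{-1/2}e^{-L(1-\gamma(\vartheta))},\qquad c>0 .
\end{equation}
Take $L=\frac12\ln N$, make $N/2$ runs in each direction, and let
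$\widetilde{\mathcal R}$ be the ratio of the two sample means of $\re X$. Both
the bias and the standard deviation of each mean are $O(N^{-1/2})$. By
Chebyshev's inequality, for large $N$,
\begin{equation}
|\ln\widetilde{\mathcal R}-\ln\mathcal R|\le
C\sqrt{\ln N}\;N^{-\gamma(\vartheta)/2}\label{upper}
\end{equation}
with probability at least $2/3$. Here $\vartheta<\theta$ is arbitrary, and the
constants depend only on $\vartheta$, $\theta$ and $b$.

\subsection{Systems at equilibrium}\label{sec:eq}

Consider a finite-dimensional system $S$. Fix $\beta$ and a list of system
Hamiltonians $H_S^{(0)},\dots,H_S^{(m)}$, $m\ge1$, such that
$V=H_S^{(1)}-H_S^{(0)}$ is not a multiple of the identity. These are known to
the experimenter. The bath has any finite dimension, and the operator
$H_B+H_{SB}$ in Eq.~(\ref{H}) is arbitrary and unknown.

In one \textit{run}, the experimenter chooses $j$ and receives system and bath
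in the state $\rho_j$, uncorrelated with an apparatus of arbitrary size. For a
time of at most $\tau$, the system and the apparatus undergo any unitary
control, instantaneous gates included, while $H_B+H_{SB}$ continues to act.
They are then measured. Intermediate measurements and feedback are covered,
because their records can be stored in the apparatus. Each run may depend on
the outcomes of all earlier ones.

Let $\epsilon_N$ be the infimum of those $\epsilon$ for which some procedure
with $N$ runs returns $\beta\Delta F$ to within $\epsilon$, with probability at
least $2/3$, for every bath. Our main result is that, \textit{for every
$\tau>0$,}
\begin{equation}
\boxed{\;\lim_{N\to\infty}\frac{\ln\epsilon_N}{\ln N}
=-\frac12\,\gamma\!\left(\frac{\tau}{\beta\hbar}\right).\;}\label{main}
\end{equation}

For the upper bound on $\epsilon_N$, take $\Lambda=\beta H_0$,
$\Upsilon=\beta H_1$ and $U=1$. The operation (\ref{run}) then consists of
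switching on $V$ at the time $\beta\hbar x$ and stopping at the time $\tau$.
This is an admissible run, and it needs no knowledge of the bath. The means of
$w$ are $\beta\Tr\rho_0V$ and $-\beta\Tr\rho_1V$, so we may take
$b=\beta\|V\|$. Now use Eq.~(\ref{upper}) and let $\vartheta\uparrow\theta$.

The lower bound has to exclude every other experiment, including those which
measure nothing resembling work. In Appendix \ref{app:low} we construct, for
small $\delta$, two baths whose values of $\beta\Delta F$ differ by at least
$\delta^{\gamma+o(1)}$. For every run, their outcome distributions are within
Hellinger distance $\delta^{1-o(1)}$. Telling them apart therefore takes
$\delta^{-2+o(1)}$ runs.

\subsection{Systems in a steady state}

Equations (\ref{gen})--(\ref{upper}) use no special property of $\Lambda$ and
$\Upsilon$. They apply to ensembles of the steady-state form considered in
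Ref.~\cite{gel08},
\begin{equation}
\Lambda=\beta(H_0-Y_0),\qquad\Upsilon=\beta(H_1-Y_1),
\end{equation}
whenever the traces are finite, whether or not $Y_j$ commutes with $H_j$. At
fixed $b$, the bounds do not depend on the size of the reservoirs. The pointer
must control the evolution generated by $H_j-Y_j$, and for a general $Y_j$ this
requires access to the reservoirs.

Two of the nonequilibrium ensembles of Ref.~\cite{gel08} need control of the
system only. The two-temperature ensemble
$\exp[-\beta H-(\beta_S-\beta)H_S]$ is of the form (\ref{H}) with system
Hamiltonian $(\beta_S/\beta)H_S$. Hence Eq.~(\ref{main}) applies to it,
including the lower bound. For $Y=\mu_SN_S+\mu_BN_B$ we have
\[
H-Y=H+(\mu_B-\mu_S)N_S-\mu_B(N_S+N_B).
\]
If the particle number is conserved and $\mu_B$ is fixed, the last term
contributes to Eq.~(\ref{run}) a factor independent of $x$. It can be omitted,
and Eq.~(\ref{upper}) is again reached by acting on the system.

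\subsection{Consequences for experimental verification}\label{sec:exp}

(i). Equation (\ref{zw}) has no quantum counterpart of finite duration and
bounded variance. Suppose that the outcome of some run had mean $Z_1/Z_0$ for
every bath, with a variance bounded independently of the bath. Then
$\epsilon_N=O(N^{-1/2})$, which contradicts Eq.~(\ref{main}) because
$\gamma<1$. The same argument excludes exact Bennett-type ratios with bounded
variances and a denominator bounded away from zero.

(ii). In the interferometry of Refs.~\cite{dor13,maz13,cam13}, a run produces
a qubit whose off-diagonal element is $G_A(t)/2$ or $G_B(t)/2$, with real
$|t|\le\theta$. For a sudden switch, the argument of Sec.~\ref{sec:ratio}
applies to these data with $\Gamma$ replaced by $[-\vartheta,\vartheta]$ and
$\Omega$ by
\begin{equation}
\Omega_Q(u)=\frac2\pi\arctan\frac{\sinh\pi\vartheta}{\cosh\pi(u-i/2)},
\qquad\Omega_Q(i/2)=\gamma_Q(\vartheta).\label{OQ}
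\end{equation}
Indeed, $\re\Omega_Q$ equals $1$ on the two boundary intervals
$|\re u|<\vartheta$ and $0$ on the rays. The resulting error is
$N^{-\gamma_Q/2+o(1)}$. Appendix \ref{app:qubit} shows that this exponent cannot
be improved by any choice of the times $t$, the qubit measurements or the
estimator. Nor can it be improved by using another fixed, piecewise smooth
switching protocol. On the arcs $\Gamma$ and $\Gamma'$ we have
$\re\Omega_Q<1=\re\Omega$, so the maximum principle gives
$\gamma_Q<\gamma$ for every $\tau$.

(iii). An accuracy $\epsilon$ takes $\epsilon^{-2/\gamma+o(1)}$ runs with the
pointer and $\epsilon^{-2/\gamma_Q+o(1)}$ runs with the qubit. Equation
(\ref{gamma}) gives the following values.
\begin{center}
\begin{tabular}{c|ccc}
$\tau/\beta\hbar$ & $\ 0.1\ $ & $\ 0.25\ $ & $\ 0.5\ $\\ \hline
$2/\gamma$ (optimal) & 5.2 & 2.52 & 2.01\\
$2/\gamma_Q$ (qubit) & 10.2 & 4.39 & 2.71
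\end{tabular}
\end{center}
For short runs $\gamma\sim4\theta$ and $\gamma_Q\sim2\theta$, so the pointer
halves the exponent. For long runs, the expansion analogous to
Eq.~(\ref{Omega}) for the other two sides of the rectangle gives
$1-\gamma\sim(8/\pi)e^{-\pi^2/4a}$, with
$a=2\,\mathrm{artanh}\,e^{-\pi\theta}$. Hence
\begin{equation}
1-\gamma\sim\frac8\pi\exp\left(-\frac{\pi^2}{8}e^{\pi\theta}\right),\qquad
1-\gamma_Q\sim\frac4\pi e^{-\pi\theta}.
\end{equation}
The optimal exponent approaches its classical value doubly exponentially fast.

\section{Conclusion}

We have given a finite-time form of the generating identity for work theorems.
We have shown that it extracts the free energy difference of an open quantum
system with the best possible exponent, Eq.~(\ref{main}). This exponent is the
same for all systems, and it is not improved by any fixed number of additional
equilibrium preparations.

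The result has definite limits. It concerns the worst case over baths of
unrestricted coupling strength, so a particular bath may be easier. The list of
preparations must be fixed, since with a continuum of them one can use
thermodynamic integration.\cite{kir35} We have not optimized the prefactors or
treated an apparatus that retains quantum coherence from one run to the next.
If only $\rho_0$ can be prepared, our lower bound still holds, but we do not
claim that it is attained.

\appendix

\section{Derivation of the generating identity}\label{app:gen}

We expand $e^{iwu}$ in functions of exponential type at most $\theta$, and then
realize each term by measurements on the pointer.

\subsection{Expansion}

Let
\[
\psi(v)=\frac1{\pi i}\ln\frac{r(\theta)+z(v)}{r(\theta)-z(v)} .
\]
Its real part lies between $0$ and $1$ in $\Sigma$. It equals $0$ on
$(-\theta,\theta)$ and $1$ on the rest of $\partial\Sigma$. If
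$|z(u)|\le r(\vartheta)$, then
\begin{equation}
\re\psi(u)\le\alpha\equiv\frac2\pi\arctan\frac{r(\vartheta)}{r(\theta)}
<\frac12 .\label{alpha}
\end{equation}
For $n=0,1,\dots$, Cauchy's formula gives
$e^{iwu}=\int_{\partial\Sigma}\kappa_n(v)e^{iwv}dv$, where
\[
\kappa_n(v)=\frac1{2\pi i}\left(\frac{v^2-\theta^2}{u^2-\theta^2}\right)^4
\frac{e^{-(v-u)^2}}{v-u}\,e^{n(\psi(u)-\psi(v))}.
\]
Let $s_n(w)$ be the contribution of $[-\theta,\theta]$ to this integral.

The $l$th derivative of $\psi$ is $O(|v\mp\theta|^{-l})$ near $\pm\theta$ and
is bounded elsewhere on $\partial\Sigma$. We can therefore integrate by parts
four times on each piece of the boundary, without boundary terms. For
$|\im w|\le1$ we get
\[
|s_n|\le\frac{C_n}{(1+|w|)^4},\qquad
|e^{iwu}-s_n|\le\frac{C_ne^{-n}(1+e^{-\re w})}{(1+|w|)^4},
\]
where $C_n$ stands for $C(1+n)^4e^{n\alpha}(\im u)^{-5}$.

Put $s_{-1}=0$, so that $e^{iwu}=\sum_{n\ge0}(s_n-s_{n-1})$. The real and
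imaginary parts of $s_n-s_{n-1}$ on the real axis extend to entire functions
$f$ of type at most $\theta$. After enlarging $C$, they satisfy
\begin{equation}
|f(w)|\le\frac{C_n}{(1+|w|)^4}\min\{1,\,e^{-n}(1+e^{-\re w})\},
\qquad|\im w|\le1 .\label{fn}
\end{equation}

\subsection{Splitting into positive parts}

We need to write $f$ as a difference of nonnegative functions of the same type
without losing the factor $e^{-n}$ in Eq.~(\ref{fn}). For $f\not\equiv0$ and
nonreal $w$, set
\[
\Xi(w)=\exp\int_{\{x:\,f(x)<0\}}
\left(\frac1{x-w}-\frac x{1+x^2}\right)dx .
\]
The integral jumps by $2\pi i$ across the set where $f<0$. Thus $\Xi$ is
meromorphic in the plane and has the sign of $f$ on the real axis. Its zeros
and poles are simple and lie at the sign changes of $f$. It follows that
\begin{equation}
f_\pm=f\,\frac{(\Xi\pm1)^2}{4\,\Xi}
\end{equation}
are entire and nonnegative on the real axis, and that $f=f_+-f_-$.

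Both $\Xi$ and $-1/\Xi$ have nonnegative imaginary part in the upper half plane,
and $|\Xi(i)|=1$. The Herglotz representation of such functions gives
$|\Xi(w)|^{\pm1}\le C(1+|w|^2)/|\im w|$. Now $\ln|f_\pm(w)|$ is at most its
average over the unit circle centered at $w$, and the singularity of
$\ln|\im w|$ is integrable on that circle. Hence
\[
|f_\pm(w)|\le C(1+|w|^2)\max_{|w'-w|=1}|f(w')| .
\]
Thus $f_\pm$ have type at most $\theta$. By Eq.~(\ref{fn}), on the real axis,
\begin{equation}
\int f_\pm\,dw\le CC_n,\qquad f_\pm(w)\le CC_ne^{-n}(1+e^{-w}).\label{fpm}
\end{equation}
Altogether, $e^{iwu}=\sum_n\sum_{l=0}^3i^lf_{nl}(w)$ for real $w$, where each
$f_{nl}$ is nonnegative and obeys Eq.~(\ref{fpm}).

\subsection{The measurement}

We use the Fej\'er--Riesz factorization for entire functions, combined with the
Paley--Wiener theorem.\cite{boa54} They state that an entire function of
exponential type at most $\theta$, nonnegative and integrable on the real axis,
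equals $|\int_0^\theta\overline{\varphi(x)}e^{iwx}dx|^2$ there, for some
$\varphi\in L^2[0,\theta]$. Therefore
$f_{nl}(w)=\langle e_w|O_{nl}|e_w\rangle$ with
$O_{nl}=\theta|\varphi_{nl}\rangle\langle\varphi_{nl}|$. Parseval's identity and
Eq.~(\ref{fpm}) give $\|O_{nl}\|\le CC_n$.

Draw $n$ with probability $p_n=1/[(n+1)(n+2)]$, and draw $l$ uniformly. Measure
$O_{nl}$, and let $X_u$ be the result multiplied by $4i^l/p_n$. In the state
$e_w$, the mean of $|X_u|^2$ is
\[
\sum_{n,l}\frac4{p_n}\|O_{nl}\|f_{nl}(w)\le
\frac{C(1+e^{-w})}{(\im u)^{10}}\sum_n(1+n)^{10}e^{-(1-2\alpha)n},
\]
which is finite by Eq.~(\ref{alpha}). The mean of $X_u$ is $e^{iwu}$. Averaging
over $w$ and using $\langle e^{-w}\rangle_A=\mathcal R$ proves Eq.~(\ref{gen}).

For Eq.~(\ref{gen2}), apply the same construction to
$\int_\Gamma k(u)s_n\,du$. It obeys the same bounds without the factor
$(\im u)^{-5}$.

\section{Derivation of the lower bound}\label{app:low}

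We set $\beta=\hbar=1$. Throughout this appendix
$\theta<\vartheta<\theta+1$, and $\Gamma$, $\Gamma'$, $\mathcal D$, $\Omega$
and $\gamma$ refer to this $\vartheta$. We also fix numbers
$\varepsilon_0,\dots,\varepsilon_m\in[-1,1]$ with
$\varepsilon_0\ne\varepsilon_1$, and an integer $K$ with $\gamma+2/K<1$. The
large parameter is $L$. Constants and $o(L)$ terms may depend on the fixed
data, but never on the run or on the event considered.

We first construct a signed distribution of bath frequencies which a run can
hardly detect. We use it to rescale the statistical weights of a qubit by
factors that depend on $j$. We then turn the signed distribution into two
physical baths, and finally attach these to the given system.

\subsection{A signed frequency distribution}

Let $h(u)=\exp[-L\Omega(u)-(u-i/2)^2]$ on $\mathcal D$. It is $O(e^{-L})$ on
$\Gamma\cup\Gamma'$. For real $\omega$, put
\[
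\mu_-(\omega)=\int_{|t|>\vartheta}h(t)e^{-i\omega t}dt,\qquad
\mu_0(\omega)=\frac{\mu_-(\omega)+\mu_-(-\omega)}{1+e^{-\omega}} .
\]
By Eq.~(\ref{Osym}) both are real. Moreover, $|\mu_-|\le C$ and
$\mu_0(-\omega)=e^{-\omega}\mu_0(\omega)$. The integral of $he^{-i\omega u}$ over
the two upper rays is $e^\omega\mu_-(-\omega)$, so Cauchy's theorem in
$\mathcal D$ gives
\begin{equation}
\mu_0(\omega)-\mu_-(\omega)=\left(\int_\Gamma-\int_{\Gamma'}\right)
h(u)\frac{e^{-i\omega u}}{1+e^\omega}\,du .\label{mu}
\end{equation}
This difference and its derivative are $O(e^{-L})$, uniformly in $\omega$.

Let $f$ be entire, of type at most $\vartheta$, and integrable on the real
axis. We claim that
\begin{equation}
\left|\int f\mu_0\,d\omega\right|\le Ce^{-L}\sqrt{\eta_f\|f\|_1},\qquad
\eta_f=\int\frac{|f|\,d\omega}{1+e^{-\omega}} .\label{sqrt}
\end{equation}
The Fourier transform of $f$ vanishes for $|t|\ge\vartheta$, so
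$\int f\mu_-\,d\omega=0$. By Eq.~(\ref{mu}), it remains to bound
\[
I_f(u)=\int\frac{f(\omega)e^{-i\omega u}}{1+e^\omega}\,d\omega
\]
on the arcs. We have $|I_f|\le\|f\|_1$ in $\Sigma$, and $|I_f|\le\eta_f$ on the
line $\im u=1$. The latter bound also holds for real $|u|\ge\vartheta$, as one
sees by subtracting the vanishing Fourier transform. The two-constants
theorem\cite{gar05} then gives $|I_f(u)|\le\|f\|_1^{v}\eta_f^{1-v}$, where $v$
is the harmonic measure of $(-\vartheta,\vartheta)$ in $\Sigma$ at $u$. In the
$z$ plane, $\pi v$ is the angle subtended by $(-r(\vartheta),r(\vartheta))$.
Hence $v\le1/2$ on both arcs. Since $\eta_f\le\|f\|_1$, this proves
Eq.~(\ref{sqrt}).

To obtain decay at large $\omega$, let $d=2m+2$ and
$c_0=(\vartheta-\theta)/(d+2)$, and define
\[
\chi(\omega)=\left(\frac{\sin c_0\omega}{c_0\omega}\right)^{d+2},\qquad
\mu=\chi\mu_0,\qquad
\ell(\omega)=\frac1{(1+\omega^2)(1+e^{-\omega})} .
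\]
Then $\chi$ has type $\vartheta-\theta$, and $(1+|\omega|)^d|\mu|\le C\ell$.

For $|\varepsilon|\le1$, consider
\[
J(\varepsilon)=\int\frac{1-e^{\varepsilon-\omega}}{\omega-\varepsilon}\,
\mu(\omega)\,d\omega .
\]
Split it into two principal-value integrals. By Eq.~(\ref{mu}), we may replace
$\mu_0(\omega)$ by $\mu_-(\omega)$ in the first, and
$e^{-\omega}\mu_0(\omega)$ by $\mu_-(-\omega)$ in the second, with error
$O(e^{-L})$. For $|t|>\vartheta$,
\[
\mathrm{P}\!\int\frac{\chi(\omega)e^{-i\omega t}}{\omega-\varepsilon}\,d\omega
=-i\pi\,\mathrm{sgn}(t)\,\chi(\varepsilon)e^{-i\varepsilon t}.
\]
We are left with $-i\pi\chi(\varepsilon)$ times the integral of
$\mathrm{sgn}(\re u)\,h(u)e^{-i\varepsilon u}$ over the lower rays minus that
over the upper rays. Cauchy's theorem in the right and left halves of
$\mathcal D$ yields
\begin{equation}
J(\varepsilon)=2\pi\chi(\varepsilon)\int_{\{s:\,is\in\mathcal D\}}
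h(is)e^{\varepsilon s}ds+O(e^{-L})\ge cL^{-1/2}e^{-\gamma L}\label{J}
\end{equation}
for large $L$. The inequality holds because $h(is)>0$ and
$\Omega(is)=\gamma+O((s-1/2)^2)$.

We now combine these facts. Let $f^0$ and $f^1$ be entire functions such that
\begin{equation}
|f^0|,|f^1|\le C(1+|\omega|)^de^{\theta|\im\omega|},\qquad
f^0(\varepsilon)+e^{-\varepsilon}f^1(\varepsilon)=0,\label{hyp}
\end{equation}
and put
\[
\eta=e^{-2L}+\int_{|\omega|\ge2}
\frac{|f^0|+e^{-\omega}|f^1|}{(1+|\omega|)^d}\,\ell\,d\omega .
\]
Then
\begin{equation}
\left|\int\frac{f^0+e^{-\omega}f^1}{\omega-\varepsilon}\,\mu\,d\omega
-J(\varepsilon)f^0(\varepsilon)\right|\le e^{-L+o(L)}\sqrt\eta .\label{pole}
\end{equation}

To prove this, we first bound $f^s$, $s=0,1$, on the disk $|\omega|\le3$. By
Cauchy's estimates, its Taylor polynomial of degree
$n=\lceil3L/\ln L\rceil$ approximates it there to within
$(C/n)^n\le e^{-2L}$. This polynomial therefore has $L^1$ norm at most $C\eta$
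on $[2,3]$. Expanding it in the Legendre polynomials of that interval bounds it
by $C^n\eta$ on the disk. Hence $|f^s|\le e^{o(L)}\eta$ there.

The left side of Eq.~(\ref{pole}) is the modulus of
$\int[g^0(\omega)+g^1(-\omega)]\mu_0\,d\omega$, where
$g^s=\chi\,[f^s-f^s(\varepsilon)]/(\omega-\varepsilon)$. Both $g^0(\omega)$ and
$g^1(-\omega)$ have type at most $\vartheta$ and bounded $L^1$ norm. For both,
$\eta_f\le e^{o(L)}\eta$, by the definition of $\eta$ and the bound on the disk.
Equation (\ref{sqrt}) now gives Eq.~(\ref{pole}).

\subsection{Rescaling the weights of one qubit}

Take a qubit with occupation number $\hat n$ and system Hamiltonians
$\varepsilon_j\hat n$. A \textit{model} $\mathcal H$ is a choice of
$H_B+H_{SB}$. We use two kinds:
\begin{equation}
\mathcal H_\omega=\omega\hat n,\qquad
\mathcal H_{\omega,g}=\omega\hat n_B
+g\left(|10\rangle\langle01|+|01\rangle\langle10|\right).\label{models}
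\end{equation}
The first has a trivial bath. The second has one bath qubit, whose occupation
is the second label.

Fix a run and an event, that is, a set of its outcomes. The probability of the
event times the partition function is
\[
\Phi=\Tr\!\left(Me^{-\mathcal H-\varepsilon_j\hat n}\right),
\]
where $0\le M\le1$ is the Heisenberg operator of the event, averaged over the
initial state of the apparatus. The Dyson series, in the interaction picture of
the control, shows that $M$ is entire in $\omega$ and $g$. Since $\omega$
multiplies a projector, the propagator and its inverse have norms at most
$\exp[\theta\max(\pm\im\omega,0)+\theta|\im g|]$. Therefore
\begin{equation}
\|M\|\le e^{\theta|\im\omega|+2\theta|\im g|}.\label{M}
\end{equation}

For a measure $\nu$ on models, write $P_j[\nu]=\int\Phi\,d\nu$, and let
$Z_j[\nu]$ be the same quantity for the sure event. Let $\Pi$ be the unit mass
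at the model $\mathcal H_\omega$ with $\omega=0$. Put
\[
\phi_j=\frac1{1+e^{\varepsilon_j}},\qquad
J_*=\min\{J(0),J(\varepsilon_0),\dots,J(\varepsilon_m)\}.
\]
We shall construct a real signed measure $\sigma$ and a measure
$\nu\ge|\sigma|$, both independent of the run and of $j$, such that
$Z_j[\nu]=O(L^2)$ and
\begin{equation}
\big|P_j[\sigma]-J_*\phi_jP_j[\Pi]\big|\le
e^{-L+o(L)}\sqrt{P_j[\Pi+\nu]+e^{-2L}} .\label{one}
\end{equation}
The measure $\sigma=\sigma_1+\sigma_2$ has one part for each kind of model.

(i). For the first kind,
$\Phi(\omega)=M_0(\omega)+e^{-\omega-\varepsilon_j}M_1(\omega)$, where
$M_n=\langle n|M|n\rangle$. In particular, $\Phi(0)=P_j[\Pi]$. Define
$\sigma_1$, which has a density and an atom at $\omega=0$, by
\[
P_j[\sigma_1]=-\frac{J_*}{J(0)}\int_{|\omega|>e^{-2L}}
\frac{\Phi(\omega)-\Phi(0)}{\omega}\,\mu(\omega)\,d\omega .
\]
Then $Z_j[|\sigma_1|]=O(L)$. By Eq.~(\ref{M}), removing the cutoff changes the
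integral by $O(e^{-2L})$. Apply Eq.~(\ref{pole}) with $\varepsilon=0$,
$f^0=M_0-\Phi(0)$ and $f^1=e^{-\varepsilon_j}M_1$. On the real axis,
$|f^0|+e^{-\omega}|f^1|\le\Phi(\omega)+\Phi(0)$. We include in $\nu$ the
density $\ell(\omega)$ on the models $\mathcal H_\omega$. Then, within the
error allowed in Eq.~(\ref{one}),
\begin{equation}
P_j[\sigma_1]\simeq J_*e^{-\varepsilon_j}M_1(0).\label{s1}
\end{equation}

(ii). For the second kind we isolate the coefficient of $g^2$, denoted by a
subscript $2$. The central difference formula
\[
\varphi_2\simeq(8n)^2\sum_{k=1}^n\frac{(-1)^{k+1}(n!)^2}{k^2(n-k)!\,(n+k)!}
\left[\varphi\Big(\frac k{8n}\Big)+\varphi\Big(-\frac k{8n}\Big)
-2\varphi(0)\right]\equiv\sum_{k=-n}^nb_k\varphi(g_k),
\]
with $g_k=k/8n$, is exact for polynomials of degree at most $2n+1$. Its weights
satisfy $\sum|b_k|\le Cn^2$. Take $n=\lceil2L\rceil$. If $\varphi$ is analytic
and bounded by $1$ for $|g|\le1/4$, the error is at most
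$Cn^24^{-n}=O(e^{-2L})$.

Put $y=\omega-\varepsilon_j$, and let $|y|\ge1$ and $|g|\le1/4$. The operator
$\mathcal H_{\omega,g}+\varepsilon_j\hat n$ has the eigenvalues $0$,
$\varepsilon_j+\omega$, $\varepsilon_j-D$ and $\omega+D$, where
$D=(y/2)(\sqrt{1+4g^2/y^2}-1)$. The projectors for the last two are
\[
Q_\pm=\frac12\left(\mathsf 1\pm
\frac{\mathsf Z-(2g/y)\mathsf X}{\sqrt{1+4g^2/y^2}}\right).
\]
Here $\mathsf 1$, $\mathsf X$ and
$\mathsf Z=|10\rangle\langle10|-|01\rangle\langle01|$ are the identity and the
Pauli matrices on the span of $|10\rangle$ and $|01\rangle$. Thus
$\Phi=\Phi^0+e^{-\omega}\Phi^1$, with
\[
\Phi^0=\langle00|M|00\rangle+e^{D-\varepsilon_j}\Tr MQ_+,\qquad
\Phi^1=e^{-\varepsilon_j}\langle11|M|11\rangle+e^{-D}\Tr MQ_- .
\]
Both functions are bounded by $Ce^{\theta|\im\omega|}$, and both are
nonnegative for real $\omega$ and $g$. Applying the difference formula to each,
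we find for real $|\omega|\ge2$
\begin{equation}
|\Phi^0_2|+e^{-\omega}|\Phi^1_2|\le\sum_k|b_k|\Phi(\omega,g_k)
+Ce^{-2L}(1+e^{-\omega}).\label{dom}
\end{equation}

We have $D=g^2/y+O(g^4)$ and
\[
Q_+=\mathsf 1-Q_-=|10\rangle\langle10|-\frac gy\mathsf X
-\frac{g^2}{y^2}\mathsf Z+O(g^3).
\]
Hence $y^2\Phi^0_2$ and $y^2\Phi^1_2$ extend to entire functions of $\omega$.
At $g=0$ the bath qubit decouples, and $M$ is the same as for the model $\Pi$.
It follows that
\begin{equation}
y^2\Phi^0_2\big|_{y=0}=e^{-\varepsilon_j}\,[M_0(0)-M_1(0)].\label{res}
\end{equation}

By Hermite interpolation, choose a real polynomial $q$ of degree at most
$2m+1$ such that, for every $j$,
\[
q(\varepsilon_j)=0,\qquad
q'(\varepsilon_j)=J_*\phi_je^{\varepsilon_j}/J(\varepsilon_j).
\]
Coinciding $\varepsilon_j$ impose the same conditions. The prescribed values
lie in $[0,1]$, so the coefficients of $q$ are bounded in $L$. Define
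$\sigma_2$ by
\[
P_j[\sigma_2]=\int q\mu\sum_kb_k\Phi(\omega,g_k)\,d\omega
=\int q\mu\,\Phi_2\,d\omega+O(e^{-2L}).
\]
The second equality holds because $\Phi$ is entire in $g$, with
$|\Phi|\le C(1+e^{-\omega})$ for all real $\omega$ and $|g|\le1/4$.

The functions $f^s=qy\,\Phi^s_2$ are entire. They satisfy Eq.~(\ref{hyp}) with
$\varepsilon=\varepsilon_j$: the growth bound extends to $|y|<1$ by the maximum
principle, and $f^0+e^{-\omega}f^1=qy\,\Phi_2$ vanishes at $y=0$. We include in
$\nu$ the densities $|b_k|\ell(\omega)$ on the models
$\mathcal H_{\omega,g_k}$. Equations (\ref{pole}), (\ref{dom}) and (\ref{res})
then give, within the error allowed in Eq.~(\ref{one}),
\begin{equation}
P_j[\sigma_2]\simeq J_*\phi_j\,[M_0(0)-M_1(0)].\label{s2}
\end{equation}

Since $e^{-\varepsilon_j}-\phi_j=\phi_je^{-\varepsilon_j}$, the sum of
Eqs.~(\ref{s1}) and (\ref{s2}) is $J_*\phi_jP_j[\Pi]$. Let $\nu$ be $|\sigma|$
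plus the densities specified above. Then $Z_j[\nu]=O(L^2)$, and
Eq.~(\ref{one}) is proved.

\subsection{Two positive mixtures}

Adding $\sigma$ rescales the contribution of $\Pi$. It does not rescale that of
the background $\nu$, which is needed for positivity. We remove this defect by
using $K$ qubits, with system Hamiltonians $\varepsilon_j\sum_k\hat n_k$. Put
$\xi=e^{-2L/K}$ and define
\begin{align*}
\mathcal N&=(\Pi+\xi\nu)^{\otimes K},\\
\mathcal N'&=\mathcal N+\frac1K\sum_{k=1}^K(\xi\nu)^{\otimes(k-1)}\otimes
\xi\sigma\otimes(\Pi+\xi\nu)^{\otimes(K-k)} .
\end{align*}
The absolute value of each term in the sum is at most $\mathcal N$, so
$\mathcal N'\ge0$. Also, $1\le Z_j[\mathcal N]\le C$.

Consider the $k$th term, with the models of all the other qubits fixed. Those
qubits and their baths can be counted as part of the apparatus, so
Eq.~(\ref{one}) applies to the $k$th qubit. We multiply it by $\xi$, use
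$\xi^2(\Pi+\nu)\le\Pi+\xi\nu$, and integrate over the other models with the
Cauchy--Schwarz inequality. The main terms add up by means of
\[
\sum_{k=1}^K(\xi\nu)^{\otimes(k-1)}\otimes\Pi\otimes
(\Pi+\xi\nu)^{\otimes(K-k)}=\mathcal N-(\xi\nu)^{\otimes K},
\]
and $Z_j[(\xi\nu)^{\otimes K}]=O(L^{2K}e^{-2L})$. For every run on the $K$
qubits and every event, we obtain
\begin{equation}
\big|P_j[\mathcal N']-(1+\Delta\phi_j)P_j[\mathcal N]\big|
\le\delta\sqrt{P_j[\mathcal N]+\delta^2},\label{many}
\end{equation}
where $\delta=e^{-L+o(L)}$ and $\Delta=\xi J_*/K$. By Eq.~(\ref{J}),
$\Delta\ge e^{-(\gamma+2/K)L-o(L)}$. In particular $\delta=o(\Delta)$, and
$\Delta\to0$ because $J_*$ is bounded.

The sure event gives
$Z_j[\mathcal N']=(1+\Delta\phi_j)Z_j[\mathcal N]+O(\delta)$. The two values of
$\ln(Z_1/Z_0)$ therefore differ by
\begin{equation}
|\phi_1-\phi_0|\,\Delta\,(1+o(1))\ge e^{-(\gamma+2/K)L-o(L)}.\label{gap}
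\end{equation}
In the normalized probabilities $P$ and $P'$, the factor $1+\Delta\phi_j$
cancels. After enlarging $\delta$ by a constant factor,
\begin{equation}
|P'(E)-P(E)|\le\delta\sqrt{P(E)+\delta^2}\label{close}
\end{equation}
for every $j$, every run and every event $E$.

The quantity $\Phi$ is continuous in the parameters of the model, uniformly
over runs and events. We may therefore replace $\mathcal N$ and $\mathcal N'$ by
measures of finite support, at a cost $O(\delta^2)$. A measure with weights
$p_i>0$ on models $\mathcal H_i$ is realized by the single finite-dimensional
Hamiltonian $\mathcal H=\bigoplus_i(\mathcal H_i-\ln p_i)$, in which the label
$i$ belongs to the bath. The constants $-\ln p_i$ supply the weights in the
Gibbs state and have no other observable effect.

\subsection{Attaching the baths to the given system}

Choose eigenvectors $|a\rangle$ and $|a'\rangle$ of $V$ with different
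eigenvalues. Set
\[
E_j=\langle a|H_S^{(j)}|a\rangle,\qquad
\varepsilon_j=\big(\langle a'|H_S^{(j)}|a'\rangle-E_j\big)/K .
\]
For large $K$ we have $|\varepsilon_j|\le1$ and
$\varepsilon_0\ne\varepsilon_1$, as assumed above.

We now regard the $K$ qubits, together with one extra qubit, as part of the
bath. For $x\in\{0,1\}^K$ put $\bar x=\sum_kx_k/K$. Let $\mathcal W$ be a
unitary operator on $S$ and these $K+1$ qubits such that
\[
\mathcal W\,|a,0\rangle|x\rangle=
\left(\sqrt{1-\bar x}\,|a,0\rangle+\sqrt{\bar x}\,|a',1\rangle\right)|x\rangle .
\]
With $\mathcal P=|a,0\rangle\langle a,0|$, we have
\[
\mathcal P\mathcal W^\dagger H_S^{(j)}\mathcal W\mathcal P
=\mathcal P\Big(E_j+\varepsilon_j\sum_k\hat n_k\Big).
\]
For each of the two Hamiltonians $\mathcal H$ just constructed, take
\begin{equation}
H_B+H_{SB}=\mathcal W\,[\kappa(1-\mathcal P)+\mathcal H]\,\mathcal W^\dagger .
\label{zeno}
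\end{equation}
Degenerate perturbation theory in $1/\kappa$, which is the familiar restriction
to a Zeno subspace,\cite{fac02} gives the norm limit
\[
\mathcal W^\dagger e^{-H_j}\mathcal W\longrightarrow
e^{-E_j}\,\mathcal P\otimes
\exp\Big(-\mathcal H-\varepsilon_j\sum_k\hat n_k\Big),\qquad\kappa\to\infty .
\]
Choose one $\kappa$ for both baths, so large that the error in trace norm is at
most $\delta^2$.

After conjugation by $\mathcal W$, any run on $S$ becomes a run on the $K$
qubits. In this run, $S$ and the extra qubit belong to the apparatus, and
$\kappa(1-\mathcal P)$ belongs to the control. The run is the same for both
baths, and Eq.~(\ref{close}) holds uniformly over all controls. It therefore
holds for the baths (\ref{zeno}), again with $\delta$ enlarged by a constant
factor. The numbers $E_j$ are common to both baths, so the gap (\ref{gap}) is
retained.

\subsection{Many runs}\label{app:many}

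Let $\bar P=(P+P')/2$ and $\varrho=d(P'-P)/d\bar P$, so that $|\varrho|\le2$.
For $0<s\le2$, apply Eq.~(\ref{close}) to the events $E=\{\pm\varrho>s\}$. This
gives $s\bar P(E)\le\delta\sqrt{2\bar P(E)+\delta^2}$, and hence
$\bar P(E)\le4\delta^2/s^2$. Consequently,
\begin{equation}
\int\big(\sqrt{dP}-\sqrt{dP'}\big)^2\le\int\varrho^2d\bar P
\le\int_0^22s\min\left(1,\frac{8\delta^2}{s^2}\right)ds\le e^{-2L+o(L)} .
\label{hell}
\end{equation}

This holds for each run, whatever the earlier outcomes. Conditioning on one run
at a time, we find that the overlap $\int\sqrt{dP\,dP'}$ of the two
distributions of the complete record is at least $(1-e^{-2L+o(L)})^N$. Take
$L=(\frac12+s)\ln N$ with any fixed $s>0$. The overlap tends to $1$, so the
total variation distance tends to $0$.

An estimator whose error is less than half of the gap (\ref{gap}), with
probability $2/3$ for both baths, would make this distance at least $1/3$. Thus
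\[
\liminf_{N\to\infty}\frac{\ln\epsilon_N}{\ln N}\ge
-\left(\gamma(\vartheta)+\frac2K\right)\left(\frac12+s\right).
\]
Letting $s\to0$, $K\to\infty$ and $\vartheta\downarrow\theta$ completes the
proof of Eq.~(\ref{main}).

\section{The bound for qubit interferometry}\label{app:qubit}

Repeat the construction of Appendix \ref{app:low} with $\Omega_Q$ in place of
$\Omega$. The arcs are replaced by the segments $[-\vartheta,\vartheta]$ and
$[-\vartheta,\vartheta]+i$. The only change is that $I_f$ is now bounded on them
by $\|f\|_1$, so all the square roots in the error estimates become constants.
We obtain two baths with the gap (\ref{gap}), where $\gamma$ is replaced by
$\gamma_Q$, and with $|P'(E)-P(E)|\le\delta=e^{-L+o(L)}$ for every run and event.

Fix a piecewise smooth switching protocol $H_S(s)$, $0\le s\le t_d$, with
propagator $U$. The sudden switch is included. Let $G$ and $\widetilde G$ be
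the forward characteristic functions of the two baths, for
$0\le t\le\theta-t_d$. The backward ones are treated identically. We have
\[
\frac{dG}{dt}=i\left\langle(e^{-itH_1}U)^\dagger(H_1U-UH_0)e^{-itH_0}
\right\rangle_{\rho_0},\qquad
H_1U-UH_0=\int U(t_d,s)\,dH_S(s)\,U(s,0).
\]
A Hermitian operator of norm one is the mean of two unitary operators. Hence
$dG/dt$ is a combination, of bounded total weight, of overlaps between two
controlled evolutions of duration at most $\theta$. The real and imaginary
parts of each overlap are differences of probabilities in an admissible
interference run. Since $G(0)=\widetilde G(0)=1$, it follows that
$|\widetilde G(t)-G(t)|\le C\delta t$.

In the bath built from $\mathcal N$, the sector $\Pi^{\otimes K}$ has
probability at least $1/2$ for large $L$. As $\kappa\to\infty$, the evolution in
this sector stays in the range of $\mathcal P$ and conserves $\sum_k\hat n_k$.
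Its work distribution therefore tends to a binomial one with spacing
$|\varepsilon_1-\varepsilon_0|$. We take $K$ so large that this spacing is
below $1/\theta$. With $w$ and $w'$ independent samples of the work, we then
have, for large $\kappa$,
\[
1-|G(t)|^2=\langle1-\cos t(w-w')\rangle\ge ct^2,
\]
with $c>0$ independent of $L$.

The smaller eigenvalue of the qubit state is $(1-|G|)/2$. Any measurement of
the qubit thus satisfies
\[
\int\big(\sqrt{dP}-\sqrt{dP'}\big)^2\le\int\frac{(dP'-dP)^2}{dP}
\le\frac{|\widetilde G-G|^2}{1-|G|}\le C\delta^2 .
\]
This replaces Eq.~(\ref{hell}). The argument which follows that equation then
shows that the error is at least $N^{-\gamma_Q(\theta)/2-o(1)}$.

\begin{thebibliography}{99}
\bibitem{jar97} C. Jarzynski, Phys. Rev. Lett. \textbf{78}, 2690 (1997).
\bibitem{cro99} G. E. Crooks, Phys. Rev. E \textbf{60}, 2721 (1999).
\bibitem{jar04} C. Jarzynski, J. Stat. Mech., P09005 (2004).
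\bibitem{gel08} M. F. Gelin and D. S. Kosov, \textit{A unified approach to the
derivation of work theorems for equilibrium and steady-state, classical and
quantum Hamiltonian systems}, Phys. Rev. E \textbf{78}, 011116 (2008).
\bibitem{kal26} T. Kalsi, A. Sone, M. V. S. Bonan\c{c}a, and S. Deffner,
arXiv:2611.41705.
\bibitem{cam09} M. Campisi, P. Talkner, and P. H\"anggi, Phys. Rev. Lett.
\textbf{102}, 210401 (2009).
\bibitem{dor13} R. Dorner, S. R. Clark, L. Heaney, R. Fazio, J. Goold, and
V. Vedral, Phys. Rev. Lett. \textbf{110}, 230601 (2013).
\bibitem{maz13} L. Mazzola, G. De Chiara, and M. Paternostro, Phys. Rev. Lett.
\textbf{110}, 230602 (2013).
\bibitem{cam13} M. Campisi, R. Blattmann, S. Kohler, D. Zueco, and
P. H\"anggi, New J. Phys. \textbf{15}, 105028 (2013); arXiv:1307.2371.
\bibitem{bas24} L. Bassman Oftelie and M. Campisi, arXiv:2412.17491.
\bibitem{ron14} A. J. Roncaglia, F. Cerisola, and J. P. Paz, Phys. Rev. Lett.
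\textbf{113}, 250601 (2014).
\bibitem{dec15} G. De Chiara, A. J. Roncaglia, and J. P. Paz, New J. Phys.
\textbf{17}, 035004 (2015).
\bibitem{wat14} G. Watanabe, B. P. Venkatesh, and P. Talkner, arXiv:1402.5704.
\bibitem{ahm21} S. Ali Ahmad and A. R. H. Smith, arXiv:2111.15470.
\bibitem{han24} C. Han, D. Cohen, and E. Sela, arXiv:2403.06296.
\bibitem{bey20} K. Beyer, K. Luoma, and W. T. Strunz, arXiv:2003.06437.
\bibitem{aiz93} L. Aizenberg, \textit{Carleman's Formulas in Complex Analysis}
(Kluwer, Dordrecht, 1993).
\bibitem{rhe15} C.-H. Rhee and P. W. Glynn, Oper. Res. \textbf{63}, 1026 (2015).
\bibitem{ben76} C. H. Bennett, J. Comput. Phys. \textbf{22}, 245 (1976).
\bibitem{don91} L. Le Cam, Ann. Statist. \textbf{1}, 38 (1973); D. L. Donoho and
R. C. Liu, Ann. Statist. \textbf{19}, 633 (1991).
\bibitem{gar05} J. B. Garnett and D. E. Marshall, \textit{Harmonic Measure}
(Cambridge University Press, Cambridge, 2005).
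\bibitem{tre20} L. N. Trefethen, BIT Numer. Math. \textbf{60}, 901 (2020).
\bibitem{she26} Y. Shen, R. Van Beeumen, W. A. de Jong, and E. K\"okc\"u,
arXiv:2609.40349.
\bibitem{jim26} J. Jim\'enez-Rodr\'{\i}guez, J. Calsamiglia, and
M. Perarnau-Llobet, arXiv:2611.34401.
\bibitem{zwa54} R. W. Zwanzig, J. Chem. Phys. \textbf{22}, 1420 (1954).
\bibitem{tal07} P. Talkner and P. H\"anggi, J. Phys. A \textbf{40}, F569 (2007).
\bibitem{kir35} J. G. Kirkwood, J. Chem. Phys. \textbf{3}, 300 (1935).
\bibitem{boa54} R. P. Boas, \textit{Entire Functions} (Academic Press, New York,
1954), Chaps. 6 and 7.
\bibitem{fac02} P. Facchi and S. Pascazio, Phys. Rev. Lett. \textbf{89}, 080401
(2002).
\end{thebibliography}
\end{document}
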